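# The Complexity of Provenance Factorization for Self-Join-Free Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the data complexity of finding a shortest positive Boolean formula for the provenance of a self-join-free conjunctive query under bag semantics. The problem is NP-hard if the query contains one of three small patterns, and it is solvable in polynomial time otherwise. Two of the patterns are linear queries. We deduce that the conjecture of Makhija and Gatterbauer, according to which all linear queries are tractable under set semantics, is false unless P = NP. It fails already for the chain query with four atoms. Our results concern arbitrary positive formulas, which can be shorter than those obtained from query plans.

## 1 Introduction

The *factorization problem* for a fixed Boolean conjunctive query $Q$ asks, given a database and a number $k$, whether the provenance of $Q$ can be written as a formula over $\wedge$ and $\vee$ with at most $k$ occurrences of variables. Here the provenance is the Boolean function that tells which subsets of the database satisfy $Q$ [7]. Short formulas are used to store provenance [12] and to approximate query probabilities [6]. For hierarchical self-join-free queries no variable has to be repeated [11]. For other queries, the best formula depends on the data.

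The problem can be posed under *set semantics*, where each fact has one provenance variable, or under *bag semantics*, where a fact may have several copies, each with its own variable. The two versions have the same complexity if every atom contains a variable that occurs in no other atom, such as a row identifier.

The problem was introduced by Makhija and Gatterbauer [10] for self-join-free queries under set semantics. They obtain hardness for queries with certain cyclic substructures, called active triads, and give a minimum-cut algorithm that covers the queries with at most two minimal query plans. They conjecture that the problem is in P for every *linear* query, that is, whenever the atoms can be ordered so that each variable occurs in consecutive atoms. The corresponding statement for the resilience problem is true [4]. Finding a dichotomy for factorization is left open in [9, 10].

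We prove a dichotomy under bag semantics, and we refute the conjecture in its original setting.

**Theorem 1.** *For every self-join-free conjunctive query, the factorization problem under bag semantics is in P or NP-hard.*

**Theorem 2.** *Under set semantics, the factorization problem for the $n$-chain $R_1(x_0,x_1),\dots,R_n(x_{n-1},x_n)$ is in P for $n\le 3$ and NP-hard for $n\ge4$.*

The criterion behind Theorem 1 is explicit (Theorem 10). Its tractable side also holds under set semantics, and so does the whole dichotomy for queries in which every atom has a variable of its own. We do not classify all queries under set semantics. We also do not claim membership in NP, since it is not clear how to verify that a guessed formula implies the provenance.

Our results disagree with [10] in two further respects. As we understand that paper, it counts the 4-chain among the tractable queries, which is incompatible with Theorem 2 unless P = NP. It also reduces the problem to assigning a query plan to each witness, but formulas obtained in this way need not be shortest (Remark 20). We therefore use no theorem from [10]. All our lower bounds on formula length are proved directly, using the rectangle partitions of Karchmer and Wigderson [8] and the rank method of Razborov [13].

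## 2 Preliminaries

Sections 2.1 and 2.2 contain what is needed to state the main theorem. Sections 2.3 and 2.4 provide the tools for lower bounds. For a statement $S$, we let $[S]$ be $1$ if $S$ holds and $0$ otherwise. Two sets *overlap* if they intersect and neither contains the other.

### 2.1 Queries and provenance

A *query* $Q$ is a finite non-empty set of atoms with distinct relation symbols, read as an existentially quantified conjunction. As usual, we assume that atoms contain no constants and no repeated variables. We write $\mathrm{var}(a)$ for the set of variables of an atom $a$, and $\mathrm{at}(x)$ for the set of atoms containing $x$. The variable $x$ is *private* if $|\mathrm{at}(x)|=1$.

An *$a$-fact* assigns values to $\mathrm{var}(a)$; facts of different atoms are distinct. A *set database* $\mathfrak D$ is a finite set of facts. A *witness* is a set of facts of $\mathfrak D$, one for each atom, that agree on shared variables. We also view a witness as an assignment to the variables of $Q$. Treating facts as Boolean variables, we define the *provenance* as
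$$f_{Q,\mathfrak D}=\bigvee_{w\text{ a witness}}\ \bigwedge_{t\in w}t .$$
We may assume that there is a witness and that every fact lies in one.

In a *bag database* $(\mathfrak D,\mu)$, each fact $t$ has $\mu(t)\ge1$ explicitly listed copies, called its *tokens*. Its provenance arises from $f_{Q,\mathfrak D}$ by replacing each fact with the disjunction of its tokens.

A *formula* $F$ is a binary tree whose inner nodes are labelled $\wedge$ or $\vee$ and whose leaves are labelled by Boolean variables. Its *length* is its number of leaves. Let $N_F(t)$, or just $N(t)$, be the number of leaves labelled $t$. For non-negative weights $\mu$, the *cost* of $F$ is $\sum_t\mu(t)N(t)$. For a set $T$ we put $\mu(T)=\sum_{t\in T}\mu(t)$. The following way of expressing weights is standard; compare [2].

**Lemma 3.** *The minimum length of a formula for the provenance of $(\mathfrak D,\mu)$ equals the minimum cost of a formula for $f_{Q,\mathfrak D}$.*

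*Proof.* Substituting disjunctions of tokens turns cost into length. Conversely, keep a least frequent token of each fact, set all other tokens to $0$, and simplify. The result computes $f_{Q,\mathfrak D}$, and its cost is at most the original length. ∎

**Remark 4.** If $a$ has a private variable, the tokens of each $a$-fact can be turned into distinct facts by giving that variable new values. This changes the provenance only by a renaming.

### 2.2 Links and patterns

A non-empty set $U$ of variables is *connected* if the graph on $U$ that joins variables sharing an atom is connected. In this case $\mathrm{at}(U)=\bigcup_{u\in U}\mathrm{at}(u)$ is called a *link*. The union of two intersecting links is a link.

The following three queries are the *patterns*:
$$\begin{aligned}
\text{the triangle:}&\quad A(x,y),\ B(y,z),\ C(z,x);\\
\text{the staircase:}&\quad A(x,x'),\ B(x,x',y'),\ C(x',y',y),\ D(y',y);\\
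\text{the ladder:}&\quad A(x),\ B(x,y),\ C(x,y,z),\ D(z).
\end{aligned}$$

**Definition 5.** A query $Q$ *contains* a pattern $P$ if there are a link $X_v$ of $Q$ for each variable $v$ of $P$ and an atom $\hat a$ of $Q$ for each atom $a$ of $P$ such that

1. $\hat a\in X_v$ if and only if $v\in\mathrm{var}(a)$, and
2. $X_u\cap X_v=\emptyset$ whenever no atom of $P$ contains both $u$ and $v$.

The second condition only affects the variables $x,y$ of the staircase.

**Example 6.** For $n\ge4$, the $n$-chain contains the staircase. Take the atoms $R_1,R_2,R_{n-1},R_n$ and the links
$$X_x=\{R_1,R_2\},\quad X_{x'}=\{R_1,\dots,R_{n-1}\},\quad X_{y'}=\{R_2,\dots,R_n\},\quad X_y=\{R_{n-1},R_n\}.$$
The links of a linear query are intervals, so no linear query contains the triangle. Since the other patterns have four atoms, the $n$-chain contains no pattern for $n\le3$.

### 2.3 Formulas and rectangles

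We recall the construction of [8]. Let $F$ compute $f$. To each node $g$ we assign sets $\mathcal X_g\subseteq f^{-1}(1)$ and $\mathcal Y_g\subseteq f^{-1}(0)$ on which the subformula at $g$ is true and false, respectively. The root receives $f^{-1}(1)$ and $f^{-1}(0)$. At an $\vee$-node, both children inherit $\mathcal Y_g$, and each element of $\mathcal X_g$ goes to the first child that is true on it. At an $\wedge$-node, both children inherit $\mathcal X_g$, and each element of $\mathcal Y_g$ goes to the first child that is false on it. Thus the sets can only shrink towards the leaves, and the following holds.

- **(R1)** The rectangles $\mathcal X_\ell\times\mathcal Y_\ell$ of the leaves $\ell$ below $g$ partition $\mathcal X_g\times\mathcal Y_g$.
- **(R2)** The label of a leaf $\ell$ is true throughout $\mathcal X_\ell$ and false throughout $\mathcal Y_\ell$.
- **(R3)** If $\ell\ne\ell'$ are leaves with $\mathcal X_\ell\cap\mathcal X_{\ell'}\neq\emptyset$, their lowest common ancestor is an $\wedge$-node.

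Now let $f=f_{Q,\mathfrak D}$, and identify a witness with the truth assignment that makes exactly its facts true. A *test* is a non-empty set $Z$ of facts together with a chosen $z_Z\in f^{-1}(0)$ such that, for every witness $w$ meeting $Z$, the facts of $w$ that are false in $z_Z$ are exactly those in $w\cap Z$. We write $Z\in\mathcal Y_g$ for $z_Z\in\mathcal Y_g$. Let $\mathrm{ans}(w,Z)$ be the label of the leaf whose rectangle contains $(w,z_Z)$. By (R2), it belongs to $w\cap Z$ whenever this set is non-empty.

A *selector* of a witness is a fact of it that lies in no other witness. If every witness $w$ has a designated selector $s_w$, we turn every non-empty set $Z$ of facts into a test as follows: the false facts of $z_Z$ are those in $Z$ and the selectors of the witnesses disjoint from $Z$. For these *standard tests*, $w\cap Z=\emptyset$ implies $\mathrm{ans}(w,Z)=s_w$.

**Lemma 7.** *Let $t$ be a fact such that $\{t\}$ is a test. For $i=1,\dots,n$, let $W_i$ be a set of witnesses containing $t$ and $\mathcal Z_i$ a set of tests containing $t$. Assume that $w\cap Z=\{t\}$ whenever $w\in W_i$, $Z\in\mathcal Z_j$, and $i\ne j$. Define the* profile *of $w\in W_i$ as the vector $([\mathrm{ans}(w,Z)\ne t])_{Z\in\mathcal Z_i}$, and let $r_i$ be the dimension of the span over $\mathbb Q$ of the profiles in $W_i$. Then*
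$$N(t)\ \ge\ r_1+\dots+r_n+[\text{some profile is zero}].$$

*Proof.* Consider the matrix with entries $[\mathrm{ans}(w,Z)=t]$. It has a group of rows for each $W_i$, a first column for $\{t\}$, and a group of columns for each $\mathcal Z_i$. By (R1), it is a sum of $N(t)$ matrices of rank at most one.

The first column consists of ones. Replace every other column by the first column minus that column. These columns now form a block diagonal matrix whose blocks consist of the profiles, so they have rank $\sum_i r_i$. If some profile is zero, the first column is not in their span. ∎

We call the pairs $(W_i,\mathcal Z_i)$ the *groups*.

### 2.4 Rank certificates

The next definition is a weighted form of Razborov's rank measure [13].

**Definition 8.** Let $f$ be a monotone Boolean function with positive weights $\mu$ on its variables. Let $K$ be a non-zero rational matrix with rows labelled by elements of $f^{-1}(1)$ and columns labelled by elements of $f^{-1}(0)$; labels may repeat. Let $K_t$ be the submatrix on the rows where $t$ is true and the columns where $t$ is false. We call $K$ a *$k$-certificate* for $(f,\mu)$ if
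$$\operatorname{rank}K_t\le\frac{\mu(t)}{k}\operatorname{rank}K\qquad\text{for all }t.$$

Certificates are preserved by substitution. For related uses of the rank measure for composed functions, see [3].

**Lemma 9.**

1. *If $(f,\mu)$ has a $k$-certificate, every formula for $f$ has cost at least $k$.*
2. *Let $h$ arise from $f$ by substituting monotone functions $g_t$ on pairwise disjoint sets of variables for the variables $t$. If each $(g_t,\mu)$ has a $k_t$-certificate, and $f$ with the weights $k_t$ has a $k$-certificate, then $(h,\mu)$ has a $k$-certificate.*

*Proof.* By (R1) and (R2), $\operatorname{rank}K\le\sum_tN(t)\operatorname{rank}K_t$, which gives the first statement.

For the second, let $K$ and $K^t$ be the certificates for $f$ and $g_t$, and let $H=K\otimes\bigotimes_tK^t$. A row of $H$ consists of a row $i$ of $K$ and a row $i_t$ of each $K^t$. Its label agrees on the variables of $g_t$ with the label of $i_t$ if $t$ is true in $i$, and it is all-false there otherwise. The label of a column $(j,(j_t)_t)$ agrees with that of $j_t$ if $t$ is false in $j$, and it is all-true there otherwise. Then $h$ is true on the row labels and false on the column labels.

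For a variable $x$ of $g_t$, the matrix $H_x$ is obtained by replacing the factors $K$ and $K^t$ with $K_t$ and $K^t_x$. Hence
$$\frac{\operatorname{rank}H_x}{\operatorname{rank}H}\le\frac{k_t}{k}\cdot\frac{\mu(x)}{k_t}=\frac{\mu(x)}k.\qquad∎$$

## 3 Complexity Dichotomy for Factorization Problems

We can now state the precise form of Theorem 1.

**Theorem 10.** *Let $Q$ be a self-join-free conjunctive query.*

1. *If $Q$ contains no pattern, a shortest formula for its provenance on a given bag database can be computed in polynomial time.*
2. *If $Q$ contains a pattern, its factorization problem under bag semantics is NP-hard.*

*If every atom of $Q$ has a private variable, the same holds under set semantics.*

The proof has three parts. In this section we solve the problem for a class of basic queries. In Section 4 we show that every query without a pattern is built from basic queries by substitution. In Section 5 we prove hardness for the three patterns and transfer it to the queries containing them.

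**Definition 11.** A query is *two-sided* if its atoms can be divided into one atom $c$ and two possibly empty sets $L$ and $R$ such that

- $c$ contains all variables,
- the variable sets of the atoms in $L$ form a chain under inclusion, as do those in $R$, and
- for all $a\in L$ and $b\in R$, the set $\mathrm{var}(a)\cup\mathrm{var}(b)$ contains all variables.

The idea of choosing between two plans by a minimum cut is due to [10]. What we add is the certificate, which proves optimality among all formulas and can be passed through substitutions.

**Lemma 12.** *Let $Q$ be two-sided. Given a bag database $(\mathfrak D,\mu)$, one can compute in polynomial time a formula for $f_{Q,\mathfrak D}$ of some cost $k$ such that $(f_{Q,\mathfrak D},\mu)$ has a $k$-certificate.*

*Proof.* For a witness $w$, let $s_w$ be its $c$-fact, which is a selector. Let $L(w)$ and $R(w)$ be its sets of facts for atoms in $L$ and $R$. Build a network on a source, a sink, the witnesses, and the $L$- and $R$-facts, with the following arcs:

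- from the source to each $L$-fact $t$, and from each $R$-fact $t$ to the sink, with capacity $\mu(t)$;
- from each fact in $L(w)$ to $w$, and from $w$ to each fact in $R(w)$, with infinite capacity;
- from the source to $w$ with capacity $\mu(R(w))$, and from $w$ to the sink with capacity $\mu(L(w))$.

Let $k_0$ be the capacity of a minimum cut, and put $k=k_0+\sum_w\mu(s_w)$.

Consider the witnesses on the sink side of the cut. Factor out their $L$-facts one atom at a time, in increasing order of variable sets. Each $L$-fact determines the preceding ones, so it is written at most once. In addition, each of these witnesses contributes one occurrence of $s_w$ and of every fact in $R(w)$. The arcs from the source to $w$ and to all facts in $L(w)$ are cut, and they pay for everything except $s_w$. Treating the witnesses on the source side symmetrically, we obtain a formula of cost at most $k$.

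It remains to find a $k$-certificate. Take an integral maximum flow, and let $\varphi_w$ be the flow through $w$, so that $\sum_w\varphi_w=k_0$. For $t\in L(w)\cup R(w)$, let $w$ *own* as many tokens of $t$ as there are units of flow between $t$ and $w$. By the capacities, we can arrange that no token has two owners. Let $w$ also own all tokens of $s_w$.

Let $\mathcal I_w$ consist of the singletons of the tokens owned by $w$, together with as many disjoint pairs as possible, each consisting of a token of $L(w)$ and a token of $R(w)$ that $w$ does not own. The sets in $\mathcal I_w$ are pairwise disjoint. If $w$ owns $o$ tokens of $L(w)$ and $o'$ tokens of $R(w)$, then
$$|\mathcal I_w|=\mu(s_w)+\min\{\mu(L(w))+o',\ \mu(R(w))+o\}\ \ge\ \mu(s_w)+\varphi_w .$$
An $L$-fact and an $R$-fact lie together in at most one witness. Hence no set belongs to two families $\mathcal I_w$, and their union $\mathcal I$ has at least $k$ members.

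The matrix $K$ has a row for each $I\in\mathcal I_w$, labelled $w$. It has a column for each singleton of a token and for each pair in $\mathcal I$. A column $J$ is labelled by the standard test of the set of facts that have a token in $J$. Put $K(I,J)=[I\cap J\ne\emptyset]$.

**Claim.** $\operatorname{rank}K=|\mathcal I|$, and $\operatorname{rank}K_t\le\mu(t)$ for every fact $t$.

For a pair $\{p,q\}\in\mathcal I$, the sum of the columns $\{p\}$ and $\{q\}$ minus the column $\{p,q\}$ is the unit vector of the row $\{p,q\}$. For $\{p\}\in\mathcal I$, subtracting such unit vectors from the column $\{p\}$ leaves the unit vector of the row $\{p\}$. So $K$ has full row rank.

Let $t$ be an $L$- or $R$-fact. Each column $J$ of $K_t$ contains exactly one token $p$ of $t$. We show that $K_t(I,J)=[p\in I]$, so that $K_t$ has at most $\mu(t)$ distinct columns. The only case to check is $J=\{p,q\}$ with $q\in I$. Then the witness of $I$ contains both $t$ and the fact of $q$, so it is the witness of $J$. By disjointness, $I=J$, and $p\in I$.

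Finally, the rows of $K_{s_w}$ belong to $\mathcal I_w$. A column of $K_{s_w}$ is either a singleton of a token of $s_w$, or it contains no token of a fact of $w$ and is zero. This proves the claim.

Thus $K$ is a $k$-certificate, and by Lemma 9 our formula has cost exactly $k$. ∎

## 4 Modules and queries without patterns

A *module* of $Q$ is a non-empty set $M\subsetneq Q$ that overlaps no set $\mathrm{at}(x)$. It is *trivial* if it consists of one atom without a private variable.

**Lemma 13.** *If $Q$ contains no pattern and has only trivial modules, then $Q$ is two-sided.*

*Proof.* This is clear for one atom. Otherwise $Q$ has no private variables, so every link has at least two atoms. If $Q$ has two atoms, both contain all variables and we are done. Assume that $|Q|\ge3$. Distinct atoms then have distinct variable sets, since otherwise they would form a module. We identify atoms with their variable sets, and let $V$ be the set of all variables.

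**Claim 1.** Any two links intersect.

Otherwise choose disjoint links $X,Y$ with $|X|+|Y|$ maximal. As $Y$ is not a module, some $\mathrm{at}(u)$ overlaps $Y$. The link $Y\cup\mathrm{at}(u)$ is larger than $Y$, so $\mathrm{at}(u)$ meets $X$. Hence $X'=X\cup\mathrm{at}(u)$ is a link that contains $X$ and overlaps $Y$. Symmetrically, some link $Y'\supseteq Y$ overlaps $X$. These four links, with atoms from $X\setminus Y'$, $X\cap Y'$, $Y\cap X'$, and $Y\setminus X'$, show that $Q$ contains the staircase.

**Claim 2.** Some atom $c$ equals $V$.

Otherwise let $\{u_1,\dots,u_n\}$ be a minimal set of variables contained in no atom. Claim 1 gives $n\ge3$. For $i=1,2,3$, choose an atom that contains all of these variables except $u_i$. With the links $\mathrm{at}(u_1),\mathrm{at}(u_2),\mathrm{at}(u_3)$, these atoms yield the triangle.

**Claim 3.** No three atoms are pairwise incomparable.

By Claim 2, every non-empty set of variables is connected. If $a$ is one of three pairwise incomparable atoms, the link $\mathrm{at}(V\setminus a)$ contains the other two but not $a$. This again yields the triangle.

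**Claim 4.** If $a$ and $d$ are incomparable atoms, then $a\cup d=V$.

Suppose not, and let $M=\mathrm{at}(V\setminus(a\cup d))$. Since $|M|\ge2$ and $a\notin M$, some $\mathrm{at}(u)$ overlaps $M$. Necessarily $u\in a\cup d$. Choose $b\in M\setminus\mathrm{at}(u)$; then $b$ is incomparable with $a\cup d$. By Claim 3, $b$ is comparable with $a$ or $d$, and it is contained in neither. So we may assume $a\subseteq b$, and then $d\not\subseteq b$. Choose $x\in a\setminus d$, $y\in b\setminus(a\cup d)$, and $z\in d\setminus b$. The atoms $a,b,c,d$ and the links $\mathrm{at}(x),\mathrm{at}(y),\mathrm{at}(z)$ yield the ladder, which proves the claim.

By Claim 3 and Dilworth's theorem, $Q\setminus\{c\}$ splits into two chains $L$ and $R$. Every atom $a\ne c$ is incomparable with some atom. Indeed, otherwise the atoms properly containing $a$ would form a module, and this module would be non-trivial because it contains $\mathrm{at}(u)$ for $u\notin a$.

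Suppose that $a\subseteq b$ for atoms from different chains. Choose $b'$ incomparable with $a$. Then $b'$ lies in the chain of $b$, and $b\not\subseteq b'$, so $b'\subseteq b$. Claim 4 gives $V=a\cup b'\subseteq b$, a contradiction. So atoms from different chains are incomparable, and $Q$ is two-sided by Claim 4. ∎

**Proposition 14.** *The conclusion of Lemma 12 holds for every query that contains no pattern.*

*Proof.* We use induction on the number of atoms plus the number of variables. By Lemmas 12 and 13, we may assume that $Q$ has a non-trivial module $M$. Let $O=\{x: \mathrm{at}(x)\supsetneq M\}$. The variables of $M$ outside $O$ occur only in $M$. Let $Q_1$ consist of the atoms of $M$ with the variables in $O$ deleted. Let $Q_2$ arise from $Q$ by replacing $M$ with a single new atom on $O$. Both queries are smaller than $Q$.

Neither contains a pattern. Links of $Q_1$ are links of $Q$. A link of $Q_2$ becomes a link of $Q$ when the new atom is replaced by all of $M$. This preserves disjointness, and any atom of $M$ can play the role of the new atom in Definition 5.

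Group the facts of the atoms in $M$ by their restriction $\alpha$ to $O$. This gives disjoint databases $\mathfrak D_\alpha$ for $Q_1$. By induction, compute a formula of certified cost $k_\alpha$ for each $f_{Q_1,\mathfrak D_\alpha}$. Let $\mathfrak D'$ be the database for $Q_2$ in which $\mathfrak D_\alpha$ is replaced by the single fact $\alpha$, with multiplicity $k_\alpha$. By induction, compute a formula of certified cost $k$ for $f_{Q_2,\mathfrak D'}$.

Substituting $f_{Q_1,\mathfrak D_\alpha}$ for each $\alpha$ in $f_{Q_2,\mathfrak D'}$ gives $f_{Q,\mathfrak D}$. Substituting the formulas therefore gives a formula for $f_{Q,\mathfrak D}$ of cost $k$. Lemma 9(2) provides a $k$-certificate, where the matrix $(1)$ serves as a $\mu(t)$-certificate for each unchanged fact $t$. The depth of the recursion depends only on $Q$, so the running time is polynomial. ∎

## 5 Hardness proofs

It is convenient to allow weight $0$ in this section.

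**Definition 15.** A pattern $P$ is *hard* if the instances of some NP-hard problem can be mapped in polynomial time to triples $(\mathfrak D,\mu,k)$, consisting of a set database for $P$, non-negative integer weights in unary, and an integer, such that:

- for yes-instances, $f_{P,\mathfrak D}$ has a formula of cost at most $k$ and length at most $8n$, where $n$ is the number of witnesses;
- for no-instances, every formula for $f_{P,\mathfrak D}$ has cost greater than $k$;
- if $P$ is the triangle, every witness has a selector.

The following reduction stores tuples of values in the variables of $Q$, as in the reduction for triads in [4].

**Lemma 16.** *If $Q$ contains a hard pattern, then the factorization problem for $Q$ under bag semantics is NP-hard.*

*Proof.* Let $P$ be the pattern. Choose connected sets $U_v$ with $\mathrm{at}(U_v)=X_v$. For a variable $u$ and an atom $b$ of $Q$, put $\sigma(u)=\{v:u\in U_v\}$ and $\tau(b)=\{v:b\in X_v\}$.

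Let $(\mathfrak D,\mu,k)$ be as in Definition 15. Each witness $w$ of $\mathfrak D$ defines the assignment $u\mapsto w|_{\sigma(u)}$ to the variables of $Q$, and thus a set $\hat w$ of facts for $Q$. The $b$-fact of $\hat w$ determines and is determined by $w|_{\tau(b)}$. Since $\tau(\hat a)=\mathrm{var}(a)$, the $a$-facts $t$ of $\mathfrak D$ correspond bijectively to the $\hat a$-facts $\hat t$ of $\hat{\mathfrak D}=\bigcup_w\hat w$. Call the remaining facts of $\hat{\mathfrak D}$ *auxiliary*.

Every witness of $\hat{\mathfrak D}$ has the form $\hat w$. Indeed, since $U_v$ is connected, all its variables store the same value $w(v)$ for $v$, and the $\hat a$-facts show that $w$ is a witness of $\mathfrak D$.

Put $m=8n|Q|+1$. Give $\hat t$ multiplicity $\max\{1,m\mu(t)\}$, and give the auxiliary facts multiplicity $1$. Setting the auxiliary facts to true turns $f_{Q,\hat{\mathfrak D}}$ into $f_{P,\mathfrak D}$. So for a no-instance, every formula for $f_{Q,\hat{\mathfrak D}}$ costs at least $m(k+1)$.

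For a yes-instance, let $E(t)$ consist of $\hat t$ and the auxiliary facts that belong to $\hat w$ for all $w\ni t$. Then $\hat w=\bigcup_{t\in w}E(t)$. For the triangle, this holds because $w$ has a selector. For the staircase and the ladder, it holds because every $\tau(b)$ is contained in $\mathrm{var}(B)$ or $\mathrm{var}(C)$. In the formula from Definition 15, replace each $t$ by $\bigwedge E(t)$. The result computes $f_{Q,\hat{\mathfrak D}}$ and costs at most $mk+8n|Q|<m(k+1)$. Now apply Lemma 3. ∎

The formulas constructed below are disjunctions of subformulas, which we call *terms*. To make a fact $t$ a *root* is to create one term $t\wedge G_t$. To *place* a witness $w\ni t$ under this root is to add $\bigwedge(w\setminus\{t\})$ to the disjunction $G_t$. Unused roots are omitted. In each construction the bound $8n$ on the length is immediate. We reduce from vertex cover and from max-cut, both of which are NP-hard [5], on graphs without isolated vertices.

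### 5.1 Hardness for the triangle

Hardness for this query is stated in [10]. We give a proof that covers all positive formulas.

**Lemma 17.** *The triangle is hard.*

*Proof.* Let $G=(V,E)$ be a graph, and take values $x_v,y_v$ for each $v\in V$. For each edge $uv$, take a sequence $p_0,\dots,p_{10}$ with $(p_0,p_1)=(x_u,y_u)$, $(p_9,p_{10})=(x_v,y_v)$, and new values in between. Regard $p_i$ as a value of $x$, $y$, or $z$ according to whether $i\equiv0$, $1$, or $2\pmod 3$. Each pair $\{p_i,p_{i+1}\}$ becomes a fact of weight $1$ for the appropriate atom, and each pair $\{p_i,p_{i+2}\}$ a fact of weight $0$.

The witnesses are the triples of consecutive values. Each has two facts of weight $1$ and a selector of weight $0$. They thus form the edges of a graph $G'$ on the facts of weight $1$, which arises from $G$ by subdividing every edge eight times. Its vertex cover number is $\mathrm{vc}(G')=\mathrm{vc}(G)+4|E|$. We show that the minimum cost is $|E(G')|+\mathrm{vc}(G')$.

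For the upper bound, make a minimum vertex cover the set of roots, and place every witness under one of them.

For the lower bound, take any formula. Regard an edge $e$ of $G'$ as a standard test, let $w_e$ be its witness, and call $\mathrm{ans}(w_e,e)$ its *head*. Apply Lemma 7 to a vertex $t$ with the groups $(\{w_e\},\{e\})$ for $e\ni t$. This gives
$$N(t)\ge|\{e\ni t: t\text{ is not the head of }e\}|+[t\text{ is a head}].$$
The heads form a vertex cover, so summing over $t$ gives the bound. ∎

### 5.2 Hardness for the staircase

We use directed max-cut, which is also the source of hardness for the resilience of tree-shaped digraph queries in [1]. Given a loopless digraph $(V,E)$, it asks for a set $S\subseteq V$ maximizing the number $\mathrm{cut}(S)$ of arcs from $S$ to $V\setminus S$. Max-cut reduces to it by replacing each edge with two opposite arcs.

**Lemma 18.** *The staircase is hard, with weights that vanish on all $B$- and $C$-facts.*

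*Proof.* Put $\lambda=|E|$ and $\kappa=2\lambda+1$. For $v\in V$, create the facts $a_v=A(0,v)$ and $d_v=D(v,0)$ of weight $\kappa$. For $e=(u,v)\in E$, create $a_e=A(e,u)$ and $d_e=D(v,e)$ of weight $\lambda$. We arrange these facts in *blocks*, each with a left and a right side:

- the block $(v,v)$ of a vertex $v$ has the sides $\{a_v\}$ and $\{d_v\}$;
- the block $(u,v)$ of an arc $e=(u,v)$ has the sides $\{a_u,a_e\}$ and $\{d_v,d_e\}$.

Two blocks share at most one fact. In the block $(u,v)$, each fact $A(i,u)$ receives the *connector* $B(i,u,v)$, and each fact $D(v,j)$ receives the connector $C(u,v,j)$. Connectors have weight $0$. A witness consists of a left fact $a$ and a right fact $d$ of one block, together with their connectors in that block. We denote it by $ad$.

Let $k_0=2\kappa|V|+(2\kappa+2\lambda)|E|$. We show that the minimum cost is $k_0-\max_S\mathrm{cut}(S)$.

Given $S$, take the roots $a_v$ for $v\in S$ and $d_v$ for $v\notin S$. Placing $a_vd_v$ under its root costs $2\kappa$ per vertex, including the root. For an arc $e=(u,v)$ leaving $S$, place $a_ud_v$ and $a_ed_v$ under $d_v$, place $a_ud_e$ under $a_u$, and write $a_ed_e$ as a separate term. This costs $\kappa+4\lambda=2\kappa+2\lambda-1$. For any other arc, write one term that is the conjunction of two disjunctions, one for each side, listing the facts of that side with their connectors. This costs $2\kappa+2\lambda$. The total is $k_0-\mathrm{cut}(S)$.

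For the lower bound, fix a formula. Our tests are the subsets $Z$ of a block that are singletons or contain a whole side of that block. In $z_Z$, the false facts are those of $Z$ and the following connectors of each block $b$ that has no side contained in $Z$.

- If $b\cap Z=\emptyset$, all connectors of $b$ are false.
- Otherwise $b\cap Z$ is a single fact, whose side contains exactly one other fact. The connector of that other fact is false.

Then no witness is true, and all connectors of a witness meeting $Z$ are true. So these are indeed tests.

Apply Lemma 7 to each $A$- or $D$-fact $t$, with one group for each block $b\ni t$. The group consists of the witnesses of $b$ containing $t$ and the tests $Z\subseteq b$ containing $t$. We obtain
$$N(t)\ge\rho(t)+\sum_{b\ni t}r_b(t),\tag{1}$$
where $r_b(t)$ is the dimension for $b$, and $\rho(t)\in\{0,1\}$ indicates a zero profile.

**Claim 1.** For the block $b$ of a vertex $v$, the sum $r_b(a_v)+r_b(d_v)+\rho(a_v)+\rho(d_v)$ is at least $2$. It is at least $3$ if $\rho(a_v)=\rho(d_v)=1$.

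Each $t\in b$ has $r_b(t)+\rho(t)\ge1$. Moreover, $r_b(t)=1$ for the fact $t\in b$ that differs from $\mathrm{ans}(a_vd_v,\{a_v,d_v\})$. Both statements follow.

**Claim 2.** For the block $b$ of an arc $e=(u,v)$, let
$$c_e=\kappa\,(r_b(a_u)+r_b(d_v))+\lambda\,(N(a_e)+N(d_e)).$$
Then either $c_e\ge2\kappa+2\lambda$, or $c_e\ge\kappa+4\lambda$ and $\rho(a_u)=\rho(d_v)=1$.

Every fact occurs in the formula, so we may assume $r_b(a_u)+r_b(d_v)\le1$. By symmetry, let $r_b(d_v)=0$. Then $\rho(d_v)=1$. For $Z=\{a_u,a_e,d_v\}$ and each $t\in\{a_u,a_e\}$, we have
$$\mathrm{ans}(td_v,Z)=d_v\qquad\text{and}\qquad\mathrm{ans}(td_e,Z)=t.$$
So the two profiles for $t$ in this block differ, and that of $td_v$ is non-zero.

Two distinct non-zero $0$-$1$ vectors are linearly independent. Hence (1) gives $N(a_e)\ge2$. Also, since $r_b(a_u)\le1$, the profile of $a_ud_e$ for $a_u$ is zero, so $\rho(a_u)=1$. For $Z'=\{a_u,d_v,d_e\}$, it follows that $\mathrm{ans}(a_ud_e,Z')=a_u$, whereas $\mathrm{ans}(a_ed_e,Z')=d_e$. So the two profiles for $d_e$ differ, and $N(d_e)\ge2$. This proves the claim.

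By (1), the cost is at least $\sum_ec_e$ plus $\kappa$ times the total of the sums in Claim 1. If $\rho(a_v)=\rho(d_v)=1$ for some $v$, this is at least $k_0+\kappa-|E|>k_0$. Otherwise put $S=\{v:\rho(a_v)=1\}$. The second case of Claim 2 can then occur only for arcs leaving $S$, so the cost is at least $k_0-\mathrm{cut}(S)$. ∎

### 5.3 Hardness for the ladder

The formulas in the previous two proofs use only distributivity. The reduction for the ladder depends on absorption, and its lower bound uses the tree structure of the formula in addition to rank.

**Lemma 19.** *The ladder is hard.*

*Proof.* Let $G=(V,E)$ be a graph. For each vertex $v$, create a $D$-fact $p_v$. For each edge $e=uv$, with its ends in a fixed order, create new $A$-facts $a,a'$, a $B$-fact $b$ extending $a$, and $D$-facts $d_1,d_2$. We omit the index $e$. The edge has nine witnesses, whose named facts are
$$\alpha_i:\{a,b,d_i\},\qquad\beta_i:\{a,d_i\},\qquad\gamma_i:\{d_i\}\qquad(i=1,2),$$
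$$\delta_1:\{a,p_u\},\qquad\delta_2:\{a',d_1\},\qquad\delta_3:\{a',p_v\}.$$
Each is completed with new values for the variables not yet assigned. The $C$-facts determine the witnesses, so there are no further witnesses and the $C$-facts are selectors. Let $c$ be the selector of $\delta_2$, and let $\Omega=8|E|+|V|+1$. The weights are
$$\mu(p_v)=\mu(a)=\mu(a')=\mu(d_1)=1,\qquad\mu(d_2)=\mu(c)=\Omega,\qquad\mu(b)=2\Omega,$$
and all other weights are $0$. We show that the minimum cost is $(5\Omega+8)|E|+\mathrm{vc}(G)$.

For the upper bound, let $S$ be a vertex cover, and make $p_v$ a root for each $v\in S$. Let $\bar w$ be the conjunction of the facts of $w$ not listed in the definition of the nine witnesses; in particular, $\bar\delta_2$ includes $c$. We write conjunction as juxtaposition.

Consider an edge $uv$. If $v\in S$, place $\delta_3$ under $p_v$ and add the terms
$$a\big(p_u\bar\delta_1\vee b(d_1\bar\alpha_1\vee d_2\bar\alpha_2)\big),\qquad d_1(\bar\gamma_1\vee a\bar\beta_1\vee a'\bar\delta_2),\qquad d_2(\bar\gamma_2\vee a\bar\beta_2).$$
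Otherwise $u\in S$. Place $\delta_1$ under $p_u$, and add the terms $a'(d_1\bar\delta_2\vee p_v\bar\delta_3)$ and
$$\Big(\bigvee_{i=1,2}d_i\big(\bar\gamma_i\vee a(\bar\alpha_i\vee\bar\beta_i)\big)\Big)\wedge\Big(b\vee\bigvee_{i=1,2}d_i(\bar\beta_i\vee\bar\gamma_i)\Big).\tag{2}$$

The term (2) is true on the six witnesses $\alpha_i,\beta_i,\gamma_i$. Conversely, suppose that (2) is true but no $\beta_i$ or $\gamma_i$ is. By the first factor, all facts of some $\alpha_i$ except possibly $b$ are true. In particular $a$ is true, so the second factor forces $b$ to be true. Hence (2) is equivalent to the disjunction of the six witnesses. In both cases the edge costs $5\Omega+8$, not counting the roots $p_v$. This proves the upper bound.

For the lower bound, fix a formula of minimum cost and use standard tests.

**Claim 1.** For every edge, $N(b)=N(c)=1$, $N(d_2)=2$, and $\mathrm{ans}(\beta_2,\{a,d_2\})=d_2$.

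Suppose first that $b$ labels a single leaf $\ell_b$. The answer is $b$ for both $\alpha_i$ on $\{b\}$, for $\alpha_2$ on $\{b,d_1\}$, and for $\alpha_1$ on $\{b,d_2\}$. Hence
$$\alpha_1,\alpha_2\in\mathcal X_{\ell_b}\qquad\text{and}\qquad\{b\},\{b,d_1\},\{b,d_2\}\in\mathcal Y_{\ell_b}.\tag{3}$$
In particular, $\mathrm{ans}(\alpha_i,\{b,d_i\})=b$. Consider $d_i$ with the group of witnesses $\alpha_i,\beta_i,\gamma_i$ and tests $\{b,d_i\},\{a,d_i\}$. The profiles are
$$(1,*),\qquad\big(0,[\mathrm{ans}(\beta_i,\{a,d_i\})=a]\big),\qquad(0,0),\tag{4}$$
where $*$ is $0$ or $1$. Lemma 7 gives $N(d_2)\ge2+[\mathrm{ans}(\beta_2,\{a,d_2\})=a]$.

If instead $N(b)\ge2$, the facts $b,c,d_2$ cost at least $6\Omega$. So these three facts always cost at least $5\Omega$, and they cost at least $6\Omega$ for an edge violating the claim. The latter is excluded by the upper bound and the choice of $\Omega$, which proves the claim.

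For each edge $e=uv$, define
$$\begin{aligned}
\varepsilon&=[\mathrm{ans}(\beta_1,\{a,d_1\})=a],&\qquad \eta_1&=[\mathrm{ans}(\delta_1,\{a,p_u\})=a],\\
\eta_2&=[\mathrm{ans}(\delta_2,\{a',d_1\})=a'],& \eta_3&=[\mathrm{ans}(\delta_3,\{a',p_v\})=a'].
\end{aligned}$$
We apply Lemma 7 to $d_1$, $a$, and $a'$. Each $\delta_j$ containing the fact forms a group by itself, with its pair of named facts as the only test. For $d_1$ we add the group from (4). For $a$ we add, for $i=1,2$, the group with witnesses $\alpha_i,\beta_i$ and the single test $\{a,d_i\}$. This yields
$$\begin{aligned}
N(d_1)&\ge2+\varepsilon+\eta_2,\\
N(a)&\ge(1-\varepsilon)+1+(1-\eta_1)+\max\{\varepsilon,\eta_1\},\\
N(a')&\ge(1-\eta_2)+(1-\eta_3)+\max\{\eta_2,\eta_3\}.
\end{aligned}$$
Therefore
$$q_e:=N(d_1)+N(a)+N(a')+\eta_1+\eta_3\ \ge\ 7+\max\{\varepsilon,\eta_1\}+\max\{\eta_2,\eta_3\}.\tag{5}$$

**Claim 2.** $q_e\ge8$.

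Suppose that $q_e=7$. Then $\varepsilon=\eta_1=\eta_2=\eta_3=0$, $N(d_1)=2$, and $N(a)=3$. All three groups for $a$ have dimension one, so none of their profiles is zero.

For a witness, record on which of the tests $\{a\},\{a,d_1\},\{a,d_2\},\{a,p_u\}$ the answer is $a$. We obtain the vectors
$$(1,0,1,1)\text{ for }\alpha_1,\beta_1;\qquad(1,1,0,1)\text{ for }\alpha_2,\beta_2;\qquad(1,1,1,0)\text{ for }\delta_1.$$
For a leaf $\ell$ labelled $a$, record likewise which of these tests lie in $\mathcal Y_\ell$. The vector of a witness $w$ is the sum of the vectors of those leaves with $w\in\mathcal X_\ell$.

The displayed vectors span the hyperplane $v_2+v_3+v_4=2v_1$, so the three leaf vectors form a basis of it. The only non-zero $0$-$1$ vectors in this hyperplane are the displayed ones. Hence there are leaves $\ell_1,\ell_2$ labelled $a$ with
$$\alpha_i,\beta_i\in\mathcal X_{\ell_i},\qquad\{a\}\in\mathcal Y_{\ell_1}\cap\mathcal Y_{\ell_2},\qquad\{a,d_1\}\in\mathcal Y_{\ell_2}.$$

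Let $g$ be the lowest common ancestor of $\ell_1$ and $\ell_b$, and let $g_1$ and $g_2$ be its children towards $\ell_1$ and $\ell_b$. Since $\alpha_1\in\mathcal X_{\ell_1}\cap\mathcal X_{\ell_b}$, the node $g$ is an $\wedge$-node by (R3). So $\mathcal X_g=\mathcal X_{g_1}=\mathcal X_{g_2}$, and this set contains $\beta_1$ and $\alpha_2$.

We have $\{a\}\in\mathcal Y_{g_1}$, so by (R1) the leaf of $(\alpha_2,\{a\})$, which is $\ell_2$, lies below $g_1$. Thus $\{a,d_1\}\in\mathcal Y_{g_1}$. By (3), $\{b\}$ and $\{b,d_1\}$ belong to $\mathcal Y_{g_2}$. The answer for $\beta_1$ is $d_1$ on both $\{a,d_1\}$ and $\{b,d_1\}$. Consequently, one leaf labelled $d_1$ lies below $g_1$ and one below $g_2$, and there are no others.

Since $\mathrm{ans}(\delta_2,\{d_1\})=d_1$, it follows that $\delta_2\in\mathcal X_g$. The leaves of $(\delta_2,\{a\})$ and $(\delta_2,\{b\})$ then lie below $g_1$ and $g_2$, respectively. Both tests are disjoint from $\delta_2$, so both leaves are labelled $c$. This contradicts $N(c)=1$ and proves the claim.

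Finally, apply Lemma 7 to each $p_v$, with one group for each witness containing it and that witness's pair of named facts as the test. Let $S$ be the set of vertices for which some profile is zero. Then
$$\sum_vN(p_v)\ge|S|+\sum_e(\eta_1+\eta_3).$$
An edge with no end in $S$ has $\eta_1=\eta_3=1$, so $q_e\ge9$ by (5). If there are $j$ such edges, the cost is at least
$$5\Omega|E|+\sum_eq_e+|S|\ \ge\ (5\Omega+8)|E|+j+|S|\ \ge\ (5\Omega+8)|E|+\mathrm{vc}(G).\qquad∎$$

**Remark 20.** Consider only the six witnesses $\alpha_i,\beta_i,\gamma_i$, with multiplicities $\mu(b)\gg\mu(d_1)=\mu(d_2)\gg\mu(a)\gg1$ and all other multiplicities $1$. By (2) and the bounds above, every formula of minimum cost has $N(b)=1$ and $N(d_1)=N(d_2)=N(a)=2$. Repeat the proof of Claim 2 with $\gamma_1$ in place of $\delta_2$, omitting $\delta_1$ and its test; the hyperplane becomes $v_2+v_3=v_1$. It shows that the selector of $\gamma_1$ occurs at least twice.

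A formula obtained by assigning one query plan to each witness expands, by distributivity alone, into a list in which each witness appears once. This property survives the restriction in Lemma 3, and it implies that each selector occurs once. So no such formula is shortest for this database. By Remark 4, the example carries over to set semantics after adding private variables.

## 6 Proof of Theorems 10 and 2

*Proof of Theorem 10.* If $Q$ contains no pattern, Proposition 14 computes a formula for $f_{Q,\mathfrak D}$ whose cost is minimum by Lemma 9(1). By Lemma 3, substituting the tokens gives a shortest formula for the provenance. If $Q$ contains a pattern, this pattern is hard by Lemma 17, 18, or 19, and Lemma 16 gives NP-hardness. Set databases are special bag databases, so the last statement follows from Remark 4. ∎

*Proof of Theorem 2.* For $n\le3$, the $n$-chain contains no pattern, and Theorem 10 applies. For $n\ge4$, it contains the staircase with $\hat A=R_1$ and $\hat D=R_n$ (Example 6). In Lemma 18, only $A$- and $D$-facts have positive weight. Hence, in the databases produced by Lemma 16, only $R_1$- and $R_n$-facts have multiplicity greater than one. These atoms have the private variables $x_0$ and $x_n$, so Remark 4 turns the reduction into one for set semantics. ∎

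## References

1. M. Bodirsky and Ž. Semanišinová. The complexity of resilience for digraph queries. arXiv:2601.05346, 2026.
2. D. Buchfuhrer and C. Umans. The complexity of Boolean formula minimization. *Journal of Computer and System Sciences*, 77(1):142–153, 2011.
3. S. F. de Rezende, O. Meir, J. Nordström, T. Pitassi, and R. Robere. KRW composition theorems via lifting. In *FOCS*, 2020. arXiv:2007.02740.
4. C. Freire, W. Gatterbauer, N. Immerman, and A. Meliou. The complexity of resilience and responsibility for self-join-free conjunctive queries. *Proc. VLDB Endow.*, 9(3):180–191, 2015.
5. M. R. Garey, D. S. Johnson, and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoretical Computer Science*, 1(3):237–267, 1976.
6. W. Gatterbauer and D. Suciu. Dissociation and propagation for approximate lifted inference with standard relational database management systems. *The VLDB Journal*, 26:5–30, 2017.
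7. T. J. Green, G. Karvounarakis, and V. Tannen. Provenance semirings. In *PODS*, pages 31–40, 2007.
8. M. Karchmer and A. Wigderson. Monotone circuits for connectivity require super-logarithmic depth. *SIAM Journal on Discrete Mathematics*, 3(2):255–265, 1990.
9. N. Makhija. Discovering dichotomies for problems in database theory. In *VLDB PhD Workshop*, 2023. arXiv:2308.13172.
10. N. Makhija and W. Gatterbauer. Minimally factorizing the provenance of self-join free conjunctive queries. *Proc. ACM Manag. Data*, 2(2), 2024. doi:10.1145/3651605. Earlier version: arXiv:2105.14307.
11. D. Olteanu and J. Huang. Using OBDDs for efficient query evaluation on probabilistic databases. In *SUM*, pages 326–340, 2008.
12. D. Olteanu and J. Závodný. Factorised representations of query results: size bounds and readability. In *ICDT*, pages 285–298, 2012.
13. A. A. Razborov. Applications of matrix methods to the theory of lower bounds in computational complexity. *Combinatorica*, 10(1):81–93, 1990.
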